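# A short proof of the noncommutative Hunter theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia and Volčič found the least number of hermitian squares, and the sharp operator lower bound, for the noncommutative complete homogeneous symmetric polynomials of even degree. We give a short, self-contained proof of their full theorem. The bound follows from the binomial theorem and one completed square. Its sharpness follows from explicit matrices. The method also settles the two conjectures in their paper.

## 1. Introduction

Let $x_1,\dots,x_n$ be noncommuting variables with $x_j^*=x_j$. Let $H_{2d}\in\mathbb R\langle x_1,\dots,x_n\rangle$ be the fully symmetrized lift of the complete homogeneous symmetric polynomial $h_{2d}$. Thus $H_{2d}$ is homogeneous of degree $2d$, and a word in which each $x_j$ occurs $a_j$ times has coefficient $a_1!\cdots a_n!/(2d)!$. Put

$$
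N=\binom{n-1+d}{d},\qquad C=\binom{n-1+2d}{2d},\qquad
M=\begin{cases}N+1&d\text{ odd},\\ N+n-1&d\text{ even}.\end{cases}
$$

Let $\mu=C/(NM)$ if $n\ge2$, and let $\mu=1$ if $n=1$.

**Theorem** (Garcia–Volčič [GV, Theorem 1.1]). *Let $n,d\ge1$.*

*(i) $H_{2d}$ is a sum of $N$ hermitian squares $f^*f$ in $\mathbb R\langle x_1,\dots,x_n\rangle$, and of no fewer.*

*(ii) For all bounded hermitian operators $X_1,\dots,X_n$ on a Hilbert space,*

$$
H_{2d}(X_1,\dots,X_n)\succeq\mu\,(X_1^{2d}+\dots+X_n^{2d}),
$$

*and the constant $\mu$ is best possible.*

### Previous work

Hunter [Hu] proved that $h_{2d}$ is positive definite on $\mathbb R^n$. Several proofs, including a probabilistic one, are surveyed in [BCG]. Brazitikos and Pandis [BP] found the minimum of $h_{2d}$ on the Euclidean sphere for even $n$. These results concern commuting variables, where the best constant in (ii) can be different: for $n=d=2$ it is $1/2$, whereas $\mu=5/12$ [GV, Example 4.4].

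To my knowledge, the only previous proof of the Theorem is the one in [GV]. It obtains (i) from a Gram matrix of moments on a simplex. Most of its work goes into (ii).

### What is new

We replace each of the three main steps in the proof of (ii).

| Step | In [GV] | Here |
|---|---|---|
| Computing the constant | A column of the inverse Gram matrix is verified through a multiple sum, using binomial reflection and repeated Vandermonde convolutions (Proposition 3.2). | One coefficient is read off from the binomial theorem (§2.2). |
| Proving the inequality | The Gram matrix is reduced modulo its kernel, and a Schur complement is inverted and diagonalized (Proposition 3.3). | One square is completed, giving the explicit identity (5) (§2.3). |
| Proving sharpness | The Helton–McCullough theorem, that matrix-positive polynomials are sums of hermitian squares, is quoted from [MP] (Lemma 3.1). | Explicit matrices of size $\binom{n+d}{d}$ approach equality (§2.4). |

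Section 2 is the complete proof and relies on no cited result. Section 3, which is not needed for the Theorem, proves Conjectures 4.5 and 4.6 of [GV].

Some ingredients are known. The simplex moments and the rank argument for (i) are those of [GV]. The polynomial $q(s)$ below is the Jacobi polynomial $P_d^{(n-1,0)}(2s-1)$. Up to scale, it is the reproducing kernel at a vertex of the simplex [DFPPX, §3.1], and its homogenization is the polynomial in [GV, Proposition 3.2]. Our simplification is to expand it in powers of a single coordinate, so that its coefficients cancel the denominators of the moments. The matrices in §2.4 adapt the standard construction from creation and annihilation operators on a truncated Fock space.

## 2. Proof of the Theorem

For $n=1$ we have $H_{2d}=x_1^{2d}$, and both parts are clear. Let $n\ge2$.

Let $\mathbb E$ denote the uniform average over the simplex

$$
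\Delta=\{t\in[0,\infty)^n: t_1+\dots+t_n=1\},
$$

whose vertices are $e_1,\dots,e_n$. In multi-index notation, Dirichlet's formula reads

$$
\mathbb E\,t^a=\frac{(n-1)!\;a!}{(n-1+|a|)!}.\tag{1}
$$

To see it, substitute $y=rt$ in $a!=\int_{[0,\infty)^n}y^ae^{-\sum y_j}\,dy$. This gives $a!=\kappa\,(n-1+|a|)!\;\mathbb E\,t^a$ for a constant $\kappa$, which is determined by taking $a=0$.

Write $t\cdot x=\sum_j t_jx_j$. For a word $u$, let $t^u$ be the monomial obtained by replacing each $x_j$ with $t_j$. A word $u$ of length $2d$ has coefficient $t^u$ in $(t\cdot x)^{2d}$, so (1) gives

$$
H_{2d}=C\;\mathbb E\big[(t\cdot x)^{2d}\big].\tag{2}
$$

### 2.1. The number of squares

The real forms of degree $d$ in $t$ make up a space of dimension $N$. On it, $\mathbb E[fg]$ is an inner product, because a form that vanishes on $\Delta$ is zero. Expand $(t\cdot x)^d=\sum_{k=1}^N\varphi_k(t)\,s_k$ in an orthonormal basis $(\varphi_k)$, with $s_k\in\mathbb R\langle x_1,\dots,x_n\rangle$. Since $(t\cdot x)^d$ is hermitian, (2) gives

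$$
H_{2d}=C\sum_{k=1}^N s_k^*s_k .
$$

Conversely, suppose that $H_{2d}=\sum_{i=1}^r f_i^*f_i$ with $f_i=\sum_u f_{i,u}u$. If $u$ is a longest word occurring in the $f_i$, then $u^*u$ has coefficient $\sum_i f_{i,u}^2>0$. Hence every $f_i$ has degree at most $d$. For words $u,w$ of length $d$, comparing coefficients of $u^*w$ now gives

$$
C\,\mathbb E[t^ut^w]=\sum_{i=1}^r f_{i,u}f_{i,w}.
$$

The matrix on the left has rank $N$, since the $t^u$ span the forms of degree $d$. The matrix on the right has rank at most $r$. So $r\ge N$, which proves (i).

### 2.2. Evaluation at a vertex

**Lemma.** *The polynomial*

$$
q(s)=\sum_{k=0}^d(-1)^{d-k}\binom dk\binom{n-1+d+k}{k}s^k
$$

*satisfies $q(0)=(-1)^d$ and $q(1)=N$. For every polynomial $p(t)$ of degree at most $d$ and every $j$,*

$$
N\,\mathbb E\big[p(t)\,q(t_j)\big]=p(e_j).\tag{3}
$$

*Proof.* The value $q(0)$ is clear. For an integer $m\ge0$, the coefficient of $z^m$ in $(1+z)^m\big((1+z)-1\big)^d=z^d(1+z)^m$ is

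$$
\sum_{k=0}^d(-1)^{d-k}\binom dk\binom{m+k}{k}=\binom md.\tag{4}
$$

Taking $m=n-1+d$ gives $q(1)=N$.

Since $\sum_i t_i=1$ on $\Delta$, every $p$ of degree at most $d$ agrees on $\Delta$ with a form of degree $d$. So it suffices to prove (3) for $p=t^a$ with $|a|=d$. By (1),

$$
\binom{n-1+d+k}{k}\,\mathbb E\big[t^at_j^k\big]=\binom{a_j+k}{k}\,\mathbb E\,t^a .
$$

Thus (4) with $m=a_j$ gives $\mathbb E[t^aq(t_j)]=\binom{a_j}{d}\,\mathbb E\,t^a$. This is $0$ unless $t^a=t_j^d$, in which case it is $1/N$ by (1). ∎

By linearity, (3) also holds when the coefficients of $p$ lie in any real vector space.

### 2.3. The inequality

Put

$$
P=(t\cdot x)^d,\qquad Q=\sum_j q(t_j)\,x_j^d,\qquad T=\sum_j x_j^{2d},
$$

and

$$
S=\begin{cases}\big(\sum_j x_j^d\big)^2&d\text{ odd},\\[3pt] \sum_{i<j}\big(x_i^d-x_j^d\big)^2&d\text{ even}.\end{cases}
$$

At the vertices, $P(e_j)=x_j^d$ and $Q(e_j)=Nx_j^d+(-1)^d\sum_{i\ne j}x_i^d$. So (3) gives

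$$
N\,\mathbb E[PQ]=N\,\mathbb E[QP]=T,\qquad
N\,\mathbb E[Q^2]=NT+(-1)^d\sum_{i\ne j}x_i^dx_j^d=MT-S,
$$

where the last sum is over ordered pairs. Using (2) and $\mu=C/(NM)$, we get

$$
C\,\mathbb E\big[(P-Q/M)^2\big]=H_{2d}-2\mu T+\frac{\mu}{M}(MT-S).
$$

That is,

$$
\boxed{\;H_{2d}-\mu T=C\,\mathbb E\big[(P-Q/M)^2\big]+\frac{\mu}{M}\,S.\;}\tag{5}
$$

When hermitian operators are substituted for the $x_j$, every square on the right is the square of a hermitian operator. This proves the inequality in (ii).

### 2.4. Sharpness

Take $c=(1,-1,0,\dots,0)$ if $d$ is odd, and $c=(1,\dots,1)$ if $d$ is even. Let $p$ be the form of degree $d$ that equals $\sum_j c_j\,q(t_j)$ on $\Delta$. Then

$$
p(e_j)=Nc_j+(-1)^d\sum_{i\ne j}c_i=Mc_j,
$$

so (3) gives

$$
C\,\mathbb E[p^2]=\frac CN\sum_j c_j\,p(e_j)=\mu\sum_j p(e_j)^2>0.\tag{6}
$$

It remains to realize $p$ by matrices. Let $V$ be the space of real polynomials of degree at most $d$ in commuting variables $y_1,\dots,y_n$, with the monomials as an orthonormal basis. On $V$, the operator $\partial_j=\partial/\partial y_j$ lowers the degree of a form by one. Its adjoint raises the degree by one and kills forms of degree $d$. Let $W$ multiply the constant term by $R>0$ and fix all other terms. Set

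$$
Y_j=\partial_j+\partial_j^*,\qquad X_j=WY_jW,\qquad v=p(y)/d!\,.
$$

The $X_j$ are real symmetric matrices.

For $k<d$, the polynomial $(t\cdot Y)^kv$ has no constant term, so $W$ fixes it. Therefore

$$
(t\cdot X)^dv=W(t\cdot Y)^dv .
$$

A constant term arises in $(t\cdot Y)^dv$ only by lowering the degree $d$ times. It is thus $(t\cdot\partial)^dv$, which equals $p(t)$ by Taylor's formula. Hence

$$
\|(t\cdot X)^dv\|^2=R^2p(t)^2+O(1)\qquad(R\to\infty),
$$

uniformly for $t\in\Delta$. By (2) and (6),

$$
\frac{\langle H_{2d}(X)v,v\rangle}{\langle T(X)v,v\rangle}
=\frac{C\,\mathbb E\|(t\cdot X)^dv\|^2}{\sum_j\|(e_j\cdot X)^dv\|^2}
\;\longrightarrow\;\frac{C\,\mathbb E[p^2]}{\sum_j p(e_j)^2}=\mu .
$$

So no constant larger than $\mu$ is valid. This completes the proof of the Theorem. ∎

## 3. The two conjectures of Garcia and Volčič

**Corollary 1** ([GV, Conjecture 4.5]). *Let $n,d\ge2$. For all bounded hermitian operators $X_1,\dots,X_n$ on a Hilbert space,*

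$$
\ker\Big(H_{2d}(X)-\mu\sum_j X_j^{2d}\Big)=\ker X_1\cap\dots\cap\ker X_n .
$$

*Proof.* The inclusion $\supseteq$ is clear. Let $v$ lie in the left side. By (5) and continuity,

$$
(t\cdot X)^dv=\sum_j q(t_j)\,w_j\quad\text{for all }t\in\Delta,\qquad\text{where } w_j=X_j^dv/M .
$$

Write $d+\varepsilon=2\ell$ with $\varepsilon\in\{0,1\}$. Since $d\ge2$, we have $\varepsilon+2\le d$. So the polynomial $t_1t_2\langle w_j,(t\cdot X)^\varepsilon v\rangle$ has degree at most $d$, and it vanishes at every vertex. By (3),

$$
\mathbb E\big[t_1t_2\,\|(t\cdot X)^\ell v\|^2\big]
=\sum_j\mathbb E\big[q(t_j)\,t_1t_2\,\langle w_j,(t\cdot X)^\varepsilon v\rangle\big]=0 .
$$

By continuity, $(t\cdot X)^\ell v=0$ on all of $\Delta$. Taking $t=e_j$ gives $X_j^\ell v=0$. Since $X_j$ is hermitian, $X_jv=0$. ∎

Let $G$ be the matrix, indexed by the words of length $d$, whose $(u,w)$ entry is the coefficient of $u^*w$ in $H_{2d}$.

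**Corollary 2** ([GV, Conjecture 4.6]). *For all $n,d\ge1$, the matrix $G$ is completely positive: $G=B^{\mathsf T}B$ for some matrix $B$ with nonnegative entries.*

*Proof.* For $n=1$ we have $G=(1)$. Otherwise, let $\tau(t)$ be the column vector $(t^u)_u$, whose entries are nonnegative on $\Delta$. By (2), $G=C\,\mathbb E[\tau\tau^{\mathsf T}]$. The set $\{\tau(t)\tau(t)^{\mathsf T}:t\in\Delta\}$ is compact in a finite-dimensional space. Its convex hull is therefore compact, and so contains the average $\mathbb E[\tau\tau^{\mathsf T}]$. Thus $G$ is a finite sum $\sum_i\lambda_i\,\tau(t^{(i)})\tau(t^{(i)})^{\mathsf T}$ with $\lambda_i\ge0$ and $t^{(i)}\in\Delta$. Take $B$ to have rows $\sqrt{\lambda_i}\,\tau(t^{(i)})^{\mathsf T}$. ∎
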